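\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\PSL}{\mathrm{PSL}_2\C}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Veering triangulations, hyperbolic length, and the genus of the fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a hyperbolic 3-manifold fibering over the circle with a fixed fiber, short curves correspond to large subsurface projections. We show that both directions of this correspondence fail when the fiber varies, even if the veering triangulation has uniformly bounded combinatorics. No finite part of the triangulation constrains the length of a curve, so there is no local, genus-independent model for the hyperbolic metric. In the same setting we prove length bounds that hold on average with constants independent of the fiber, and everywhere with explicit dependence on it.
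\end{abstract}

\maketitle

\section{Introduction}

Consider the mapping torus $M$ of a pseudo-Anosov map $f\colon S\to S$ with invariant foliations $\lambda^\pm$. Each essential subsurface $Y\subset S$ has a projection distance $d_Y=d_Y(\lambda^-,\lambda^+)$ in its curve and arc complex. For a fixed surface $S$, these numbers determine which curves are short in the hyperbolic metric of $M$. By work of Minsky and of Brock--Canary--Minsky \cite{Min00,Min10,BCM}:
\begin{enumerate}
\item[(A)] for each $\epsilon$ there is a $K$ such that $d_Y>K$ implies $\ell_M(\partial Y)<\epsilon$;
\item[(B)] for each $K$ there is an $\epsilon$ such that every curve $\gamma\subset S$ with $\ell_M(\gamma)<\epsilon$ lies in the boundary of some $Y$ with $d_Y>K$.
\end{enumerate}
The constants here, and in the bilipschitz model of \cite{BCM}, depend on $S$.

Suppose that $f$ is \emph{fully punctured}, so that all its singularities are punctures. Minsky and Taylor \cite{MT} showed that the numbers $d_Y$ can then be seen in Agol's veering triangulation $\tau$ of $M$, in a way that does not involve the genus. This makes $\tau$ the natural candidate for a uniform model. It leaves the question, raised in \cite{Min16}, of what becomes of (A) and (B) as $S$ varies.

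We address this in a setting that should favor a uniform theory. Call $\tau$ \emph{$D$-bounded} if it can be swept out by triangulations of $S$, flipping any number of disjoint quadrilaterals at each step, so that no edge appears in more than $D$ of the triangulations (see Section \ref{sec:sweeps}). This condition passes to finite covers, and it bounds all edge degrees and all $d_Y$ in terms of $D$ alone. Our first result is that it puts no restriction on the length of an individual curve. We write $d_\gamma$ for the projection distance of the annulus about $\gamma$.

\begin{theorem}[No uniform length bounds]\label{thm:lengths}
There is a $k_0$ with the following property. For all $k\ge k_0$ and all $t,\epsilon>0$, there are a fully-punctured pseudo-Anosov map $f\colon S\to S$ and a simple closed curve $\gamma\subset S$ such that
\begin{enumerate}
\item $\tau$ is $(k+3)$-bounded, and $d_Y\le 2k+8$ for every proper subsurface $Y$;
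\item $d_\gamma\ge k-5$;
\item $|\ell_M(\gamma)-t|<\epsilon$.
\end{enumerate}
\end{theorem}

Fixing $k$ and letting $t\to0$ shows that (B) has no genus-independent form. Taking $k$ and $t$ large shows that (A) has none, even for annuli.

\subsection*{Flexibility}
Theorem \ref{thm:lengths} is a special case of a more general fact. Let $M_k$ be the once-punctured torus bundle with monodromy $R^kL$, where $R$ and $L$ are the standard parabolic generators of $\mathrm{SL}_2\Z$. We allow Schottky groups of any rank $\ge1$.

\begin{theorem}[Flexibility]\label{thm:flex}
Let $k\ge k_0$, let $H<\pi_1M_k$ be a Schottky subgroup, and let $K$ be a compact core, as large as we like, of the triangulated cover $\HH/H$. Let $\rho$ be any quasiconformal deformation of $H$. Then there are fully-punctured fibered manifolds $M^{n}$ with $(k+3)$-bounded veering triangulations, and embeddings $K\to M^{n}$ respecting the triangulations, such that the induced representations $H\to\PSL$ converge to $\rho$ up to conjugacy.
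\end{theorem}

Thus one and the same piece of a veering triangulation carries a dense set of Schottky geometries. The examples are built from $M_k$ by alternately passing to finite covers and adding Dehn twists far from $K$.

\subsection*{Bounds on average}
These failures affect only a small part of the manifold. For a tetrahedron $\Delta$ of $\tau$, let $s(\Delta)$ be the largest value of $|\log|z||$ over its three shape parameters $z$ in the complete structure. It measures how degenerate the straightened tetrahedron is. Write $|\tau|$ for the number of tetrahedra.

\begin{theorem}[Average bounds]\label{thm:average}
There is a universal constant $C$ such that, if $\tau$ is $D$-bounded, then
\begin{enumerate}
\item $\sum_\Delta s(\Delta)\le CD^3|\tau|$;
\item the dual graph of $\tau$ is homotopic in $M$ to a graph of length at most $CD^3|\tau|$;
\item $\sum_\gamma \log^+\!\big(D^{-C}/\ell_M(\gamma)\big)\le CD^3|\tau|$, where the sum is over primitive closed geodesics.
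\end{enumerate}
\end{theorem}

The same method limits how quickly the worst behavior can set in as $S$ grows.

\begin{theorem}[Pointwise bounds]\label{thm:pointwise}
There is a universal constant $C$ such that, if $\tau$ is $D$-bounded, then every tetrahedron $\Delta$ and every closed geodesic $\gamma$ satisfy
\[
s(\Delta)\le CD^6\chi(S)^2\qquad\text{and}\qquad \log\big(1/\ell_M(\gamma)\big)\le CD^6\chi(S)^2 .
\]
\end{theorem}

By Theorem \ref{thm:lengths}, neither right-hand side can be replaced by a function of $D$ alone. Both Theorem \ref{thm:average} and Theorem \ref{thm:pointwise} rest on a folding inequality with a universal constant, valid for every Kleinian surface group with punctures (Theorem \ref{thm:fold}).

Two matters are left open. Theorem \ref{thm:average} gives length estimates, but we do not construct a bilipschitz map on the good part of $M$. Also, our construction does not control the number of prongs at a puncture, and we do not know whether bounding that number as well gives uniform pointwise estimates.

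\subsection*{Related work}
Explicit relations between arc complexes and hyperbolic geometry, with constants depending on $S$, are due to Futer--Schleimer \cite{FS} for cusps and to Viaggi \cite{Via} for (A). Veering triangulations need not be geometric \cite{HIS,FTW}. Worden's experiments \cite{Wor} link long chains of non-hinge tetrahedra to short geodesics, and suggest that the distribution of shapes depends on the genus. Theorem \ref{thm:lengths} shows that the first link is not uniform in $S$, while Theorem \ref{thm:average} gives a uniform constraint on the distribution.

Infinite-volume manifolds were approximated by finite-volume ones by Brooks \cite{Brooks} and Purcell--Souto \cite{PS}. The point of Theorem \ref{thm:flex} is that the combinatorics stays bounded and is fixed on $K$. In the opposite direction, Hamenst\"adt--J\"ackel \cite{HJ} show that sufficiently sparse families of drillings and fillings barely change the metric. Our surgeries are dense at infinity, and their effects add up. That surgery on a short geodesic perturbs the projective structure at infinity is the theme of Bromberg's paper \cite{Bro}, and we rely on the inflexibility theorem of Brock--Bromberg \cite{BB}.

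Theorem \ref{thm:fold} is an averaged relative of Thurston's efficiency of pleated surfaces \cite{Thu}. Its proof combines Crofton's formula with a count of branch points like that of Burton--Keane \cite{BK}.

\subsection*{Summary of the paper}
Section \ref{sec:background} fixes terminology and quotes the results we use. In Section \ref{sec:twist} we compute the effect of one surgery on the conformal boundary. In Section \ref{sec:steer} we place many surgeries so that together they imitate a prescribed small Beltrami differential, and we iterate. Section \ref{sec:examples} checks that veering triangulations stay bounded in this process, and proves Theorems \ref{thm:lengths} and \ref{thm:flex}. Section \ref{sec:fold}, which is independent of Sections \ref{sec:twist}--\ref{sec:examples}, proves the folding inequality and Theorems \ref{thm:average} and \ref{thm:pointwise}.

\section{Background}\label{sec:background}

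\subsection{Veering triangulations and sweeps}\label{sec:sweeps}
Let $f$ be fully punctured, and lift $\tau$ to $S\times\R$. Its edges are the saddle connections spanning singularity-free rectangles \cite{Agol,Gue}. When two edges cross, the rectangle of the higher one crosses that of the lower one from top to bottom. A \emph{section} is an ideal triangulation of $S$ by edges of $\tau$, and an upward flip pushes a section across one tetrahedron.

Each tetrahedron has a top edge, a bottom edge and four side edges. Edges are colored by the sign of their slope, and the side edges alternate in color in a pattern fixed by the orientation. This is the \emph{veering} condition. Conversely, a layered triangulation with such a coloring is the veering triangulation of its monodromy, which is a fully-punctured pseudo-Anosov map \cite[Proposition 4.2]{Agol}. The tetrahedra having $e$ as a side edge form two \emph{fans}, one on each side of $e$.

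A \emph{sweep} is a sequence of sections $(T_i)_{i\in\Z}$ such that:
\begin{itemize}
\item the deck translation takes $T_i$ to $T_{i+p}$, for a fixed $p>0$;
\item $T_{i+1}$ is obtained from $T_i$ by flipping upward a possibly empty set of edges, no two in a common triangle.
\end{itemize}
A sweep crosses each tetrahedron exactly once. We say that $\tau$ is \emph{$D$-bounded}, where $D\ge2$, if it has a sweep in which every edge lies in at most $D$ of the $T_i$. A step crosses at most one tetrahedron of each fan, so in this case every fan has fewer than $D$ tetrahedra.

\begin{lemma}\label{lem:proj}
If $\tau$ is $D$-bounded, then $d_Y\le 2D+2$ for every proper essential subsurface $Y$.
\end{lemma}

\begin{proof}
Assume $d_Y>1$. By \cite[Theorem 5.3]{MT}, $Y$ is represented by a region $Y_\tau$ bounded by edges of $\tau$. By \cite[Corollary 3.6 and Proposition 6.2]{MT}, upward flips preserving $\partial Y_\tau$ lead from a section $T^-$ with $d_Y(T^-,\lambda^-)\le1$ to a section $T^+$ with $d_Y(T^+,\lambda^+)\le 1$. Edges interior to $Y_\tau$ have nonempty projection to $Y$, and each section has projection of diameter at most $1$ \cite[Lemma 6.1]{MT}.

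Fix an edge of $\partial Y_\tau$ and a side of it facing $Y_\tau$. During the flips, at most $D$ triangles appear on that side, and each has an edge interior to $Y_\tau$. For each of them, list the first and last sections that contain it. Consecutive sections in this list share an interior edge: either they share a triangle, or they differ by one flip and each has at least two interior edges. The list has at most $2D$ terms, and the bound follows.
\end{proof}

An \emph{angle structure} assigns an angle to each pair of opposite edges of each tetrahedron, with sum $\pi$ in each tetrahedron and $2\pi$ around each edge. The \emph{taut} structure assigns $\pi$ to the top and bottom edges and $0$ to the sides.

\begin{theorem}[Futer--Gu\'eritaud \cite{FG}]\label{thm:FG}
If every fan of $\tau$ has at most $D$ tetrahedra, then $\tau$ has an angle structure with all angles at least $\pi/(12D^2)$.
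\end{theorem}

\subsection{Schottky groups}
Let $H$ be a Schottky group with conformal boundary $X$, and let $Q(X)$ be the space of holomorphic quadratic differentials with the $L^1$ norm. A Beltrami differential $\nu$ on $X$ defines a point $[\nu]\in\Teich(X)$. Each $Y\in\Teich(X)$ defines a quasiconformal deformation $\rho_Y$ of $H$, and $Y\mapsto\rho_Y$ is a continuous open map to the space of conjugacy classes of representations. A Schottky manifold is determined by its marked conformal boundary. We write $d_T$ for the Teichm\"uller metric.

\begin{lemma}\label{lem:linear}
If $\delta$ is small, $\|\nu\|_\infty,\|\nu'\|_\infty\le\delta$, and $|\int(\nu-\nu')\varphi|\le\delta^2\|\varphi\|$ for all $\varphi\in Q(X)$, then $d_T([\nu],[\nu'])=O(\delta^2)$. The constants are universal.
\end{lemma}

\begin{proof}
Use the Bers embedding, or the disk model if $X$ is a torus. It is a bounded holomorphic function of $\nu$ on the unit ball, so it agrees with its derivative at $0$ up to $O(\delta^2)$. That derivative, applied to $\nu-\nu'$, is bounded by a multiple of the norm of $\nu-\nu'$ as a functional on $Q(X)$. Near $0$ the inverse of the embedding is uniformly Lipschitz, by the Ahlfors--Weill section.
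\end{proof}

Convex cocompact subgroups of finite-volume hyperbolic 3-manifold groups are separable \cite{Wise,AgolVH}. Hence the corresponding covers are geometric limits of finite covers.

\subsection{Drilling and filling}
Let $w$ be a simple closed geodesic with a chosen longitude. The conformal boundary of $\HH/\langle w\rangle$ is a torus $\C/(m\Z+\Lambda\Z)$. Here $m=\pm2\pi i$ is the period of the meridian, and $\Lambda$, with $\Re\Lambda=\ell(w)$, is the period of the longitude. A \emph{framing} of $w$ is a choice of longitude and of the sign of $m$, and we call $\Lambda$ the \emph{framed length}. To \emph{twist} $w$ is to perform Dehn surgery along the slope with period $m+\Lambda$.

We measure distances between framed lengths in the hyperbolic metric $|d\Lambda|/\Re\Lambda$. A $K$-quasiconformal deformation moves $\Lambda$ by at most $\log K$.

We need two uniform results. The first is \cite[Theorems 3.1 and 3.2]{BB} for cone angle $2\pi$.

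\begin{theorem}[Brock--Bromberg]\label{thm:BB}
There are universal constants $R_1,\epsilon_1,C$ with the following property. Let $N$ have finite volume, and let $w\subset N$ be a geodesic of length at most $1$ with an embedded tube $U$ of radius $R_1$. Give $N\ssm w$ its complete hyperbolic metric, and let $U_0$ be the new cusp neighborhood with $\area\partial U_0=\area\partial U$. Then there is a $2$-bilipschitz diffeomorphism $N\ssm U\to(N\ssm w)\ssm U_0$ in the natural isotopy class. At a point $x$ of the $\epsilon_1$-thick part, the logarithm of its bilipschitz constant is at most $Ce^{-d(x,U)/C}$.
\end{theorem}

\begin{theorem}[Hodgson--Kerckhoff \cite{HK}; see also \cite{FPS}]\label{thm:HK}
There is a universal $L_0$ with the following property. If one cusp of a finite-volume hyperbolic manifold is filled along a slope of normalized length $L\ge L_0$, then the result is hyperbolic, and the core is isotopic to a geodesic of length between $\pi/L^2$ and $4\pi/L^2$.
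\end{theorem}

Finally, the Margulis tube about a geodesic of length $\ell$ has radius at least $\frac12\log(1/\ell)-C$, for a universal $C$ \cite{BM}.

\section{Twisting one geodesic}\label{sec:twist}

\subsection{Geometric limits}
We first show that twisting in a very large finite-volume manifold is approximated by twisting with the conformal boundary held fixed.

\begin{lemma}\label{lem:limit}
There is a universal $\epsilon_0>0$ such that the following holds. Suppose that finite-volume manifolds $N_i$ converge geometrically to a convex cocompact manifold $N$. Let $w\subset N$ be a framed geodesic with $|\Lambda|<\epsilon_0$, and let $N_i'$ be obtained by twisting the corresponding geodesic $w_i\subset N_i$.

Then $N_i'$ is hyperbolic for large $i$. A subsequence converges geometrically, respecting the natural markings, to a convex cocompact manifold $N'$ that is obtained from $N$ by twisting $w$ and has the same conformal boundary as $N$. Other geodesics of $N_i$ shorter than $\epsilon_0$ are isotopic to geodesics in $N_i'$.
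\end{lemma}

\begin{proof}
On the torus $\C/(m\Z+\Lambda\Z)$, the surgery slope has normalized length $|m+\Lambda|/\sqrt{2\pi\Re\Lambda}$, which is large if $\epsilon_0$ is small. The boundary of the $R_1$-tube about $w_i$ is uniformly bilipschitz to a rescaling of this torus. So by Theorem \ref{thm:BB}, the slope has comparable normalized length on the cusp of $N_i\ssm w_i$. By Theorem \ref{thm:HK}, $N_i'$ is hyperbolic, with a core geodesic $w_i'$ of length comparable to $\ell(w)$.

Apply Theorem \ref{thm:BB} to $w'_i$ as well. The two resulting cusp neighborhoods in $N_i\ssm w_i$ have comparable boundary area, so their boundaries are a bounded distance apart. Composing the two maps gives a $4$-bilipschitz embedding
\[
\Psi_i\colon N_i\ssm U_i\to N_i',
\]
where $U_i$ is a tube of universally bounded radius. The complement of the image is a solid torus of bounded diameter, whose meridian is the surgery slope. At points of large injectivity radius, the bilipschitz constant of $\Psi_i$ tends to $1$ with the distance from $w_i$, uniformly in $i$.

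Pass to a subsequence so that $N_i'\to N'$ and $\Psi_i\to\Psi\colon N\ssm U\to N'$. The complement of the image of $\Psi$ is a solid torus, so $N'$ is obtained by twisting $w$. The injectivity radius tends to infinity in the ends of $N$, and hence in those of $N'$. Since $N'$ is tame, it is therefore convex cocompact.

A bilipschitz map between convex cocompact ends extends to a quasiconformal map of the conformal boundaries. As the bilipschitz constant of $\Psi$ tends to $1$ at infinity, its blow-ups at a boundary point are isometries. So the extension has conformal derivative almost everywhere, and it is conformal.

Finally, $\Psi_i$ takes a deep Margulis tube to a solid torus nested between two tubes about a single geodesic. The core of that solid torus is isotopic to the geodesic, which gives the last claim.
\end{proof}

\subsection{The local model}\label{sec:model}
Fix $\Lambda_0$ with $|\Lambda_0|<\epsilon_0/3$. Every $\Lambda$ within hyperbolic distance $1$ of $\Lambda_0$ satisfies $|\Lambda|<\epsilon_0$. Here and in Section \ref{sec:steer}, $\Lambda$ lies in this ball and implied constants depend only on $\Lambda_0$. Set
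\[
\kappa=\frac{m}{m+\Lambda},\qquad a=\frac{\kappa^2-1}{3}.
\]
Since $\Re\Lambda>0$, we have $a\ne0$ and $\Re(\kappa\Lambda)>0$.

The functions
\[
z=\coth(u/2),\qquad z'=\kappa\coth(\kappa u/2)
\]
have periods $m$ and $m+\Lambda$ in $u$. The translation $u\mapsto u+\Lambda$ induces a loxodromic $g$ of the $z$-sphere fixing $\pm1$, and a loxodromic $g'$ of the $z'$-sphere fixing $\pm\kappa$. Both quotient tori are $\C/(m\Z+\Lambda\Z)$. The meridian has period $m$ for $g$ and period $m+\Lambda$ for $g'$. Thus $g'$ describes the twisted solid torus.

The circles $\Re u=\pm\frac12\Re\Lambda$ are Schottky circles for $g$, and the circles $\Re(\kappa u)=\pm\frac12\Re(\kappa\Lambda)$ are Schottky circles for $g'$. All four bound disks in a bounded part of $\C$. Near $u=0$, that is near $z=\infty$, the expansion $\coth x=1/x+x/3+O(x^3)$ gives
\[
z'=h(z)=z+\frac az+O(|z|^{-3}).
\]

Fix a smooth function $\beta$ on $[1,2]$ equal to $1$ near $1$ and to $0$ near $2$. For large $R$, define
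\[
G(z)=z+\beta(|z|/R)\,\big(h(z)-z\big)\qquad\text{on the annulus } A=\{R\le|z|\le2R\}.
\]
Both $\partial G-1$ and $\bar\partial G$ are $O(R^{-2})$, so $G$ is a diffeomorphism onto its image. It equals $h$ on the inner circle and the identity on the outer circle. By Stokes' theorem,
\[
\int_A\bar\partial G\,dA=-\frac1{2i}\oint_{|z|=R}(h(z)-z)\,dz=-\pi a .
\]
The Beltrami coefficient $\nu_0$ of $G^{-1}$ satisfies $\nu_0\circ G=-\bar\partial G/\overline{\partial G}$. Extending it by zero to the disk of radius $2R$, we obtain
\begin{equation}\label{eq:dipole}
\|\nu_0\|_\infty=O(R^{-2}),\qquad \frac1{4\pi R^2}\int_{|z|\le2R}\nu_0\,dA=\frac a{4R^2}+O(R^{-4}).
\end{equation}
If the model is moved by $z\mapsto c+dz$, the fixed points of $g$ become $c\pm d$, and this average is multiplied by $d/\bar d$. So the direction of the average can be chosen by turning the axis.

\section{Steering a Schottky subgroup}\label{sec:steer}

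A \emph{round} is the following operation on a manifold $M$ with a framed geodesic $w$. Pass to a finite cover that contains distinct degree-one lifts $w_0,w_1,\dots,w_n$ of $w$, and twist $w_1,\dots,w_n$. The untouched curve $w_0$ plays the role of $w$ in the next round.

\begin{proposition}[One round]\label{prop:round}
Let $M$ have finite volume, and let $w\subset M$ have framed length $\Lambda$ within distance $1/2$ of $\Lambda_0$. Let $H<\pi_1M$ be a Schottky group with conformal boundary $X$, and let $K\subset\HH/H$ be a compact core. Let $\mu=|\varphi_0|/\varphi_0$ for some nonzero $\varphi_0\in Q(X)$.

Suppose that $R$ is large in terms of $\Lambda_0$, and set $\delta=|a|/(4R^2)$. Then for all $\sigma,r>0$ there is a round producing a hyperbolic manifold $M'$ such that:
\begin{enumerate}
\item $K$ embeds in the finite cover, at distance at least $r$ from $w_1,\dots,w_n$;
\item the holonomy of $K$ in $M'$ is $\rho_Y$ for some $Y$ with $d_T(Y,[\delta\mu])=O(\delta^2)$;
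\item in $M'$, the curve $w_0$ is isotopic to a geodesic whose framed length is within $\sigma$ of $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma=\pi_1M$. Normalize so that $\infty$ is in the limit set of $H$. Let $F\subset\C$ be a compact fundamental domain for $H$ with piecewise smooth boundary. We regard differentials on $X$ as functions on $F$.

\smallskip\noindent\emph{Choosing the lifts.}
For almost every $x\in\C$ and every unit complex number $\omega$, we claim that there are conjugates of $w$ in $\Gamma$ with fixed points $c\pm d$ such that
\[
d\to0,\qquad d/|d|\to\omega,\qquad |c-x|=o(|d|).
\]
Indeed, as $t\to0$ the maps $z\mapsto x+t\omega z$ trace a forward orbit of the frame flow on $\Gamma\backslash\PSL$. Whether a forward orbit is dense depends only on its endpoint $x$, and by Moore's ergodicity theorem it is dense for almost every $x$. Such an orbit accumulates at a frame that carries the axis of $g$ to the axis of $w$. This proves the claim.

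Let $\eta>0$. The function $\mu$ is continuous off a finite set. By the claim and Vitali's covering theorem, there are conjugates $w_1,\dots,w_n$ of $w$, with fixed points $c_j\pm d_j$, such that the closed disks $B_j=B(c_j,2R|d_j|)$ have these properties. They are disjoint, lie in the interior of $F$, have diameter less than $\eta$, and cover all but $\eta$ of the area of $F$. Moreover
\begin{equation}\label{eq:phase}
\Big|\frac a{|a|}\frac{d_j}{\bar d_j}-\mu\Big|<\eta\quad\text{on }B_j .
\end{equation}
As $Q(X)$ is finite dimensional, we may take $\eta\le\delta$ so small that
\begin{equation}\label{eq:osc}
\sum_j\int_{B_j}|\varphi-\varphi(c_j)|+\int_{F\ssm\bigcup B_j}|\varphi|\le\delta\qquad\text{whenever }\|\varphi\|=1 .
\end{equation}
We also take $\eta$ so small that the half-spaces over the $B_j$ are at distance more than $r$ from the preimage of $K$ in $\HH$.

Now fix a small disk in the interior of $F$ that misses the $B_j$. Choose one more conjugate $w_0$, whose fixed points $c_0\pm d_0$ are very close to the center of this disk.

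By Klein combination, $\widetilde H=\langle H,w_0,\dots,w_n\rangle<\Gamma$ is a Schottky group. The manifold $N=\HH/\widetilde H$ is a boundary connected sum of $\HH/H$ with solid tori whose cores are the $w_j$. Its conformal boundary $Z$ is obtained from $X$ by replacing $n+1$ disks with one-holed tori.

\smallskip\noindent\emph{Twisting in $N$.}
Let $w_j'$ be the conjugate of $g'$ by $z\mapsto c_j+d_jz$. We choose the sign of $d_j$ so that $w_j$ is the corresponding conjugate of $g$. For $0\le l\le n$, let $H_l$ be the Schottky group obtained from $\widetilde H$ by replacing $w_1,\dots,w_l$ with $w'_1,\dots,w'_l$. Let $Z_l$ be its conformal boundary.

Define a map $Z\to Z_l$ as follows. Away from $B_1,\dots,B_l$ it is the identity. On the outer annulus of each of these disks it is the rescaled map $G$. On the remaining one-holed torus it is the identity in the coordinate $u$, and so it is conformal there.

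This map takes each surgery slope to a meridian. It therefore extends to a homeomorphism onto $\HH/H_l$ from the manifold obtained by twisting $w_1,\dots,w_l$ in $N$. Let $N^l$ be the hyperbolic structure on that manifold with conformal boundary $Z$. Then $N^l$ is the deformation of $H_l$ by the Beltrami coefficient of the inverse map $Z_l\to Z$.

That coefficient has norm $O(\delta)$. So for large $R$, every untwisted $w_j$ has framed length in $N^l$ within distance $1$ of $\Lambda_0$.

\smallskip\noindent\emph{The effect on $H$.}
Let $\nu$ be the $H_n$-invariant Beltrami coefficient on the sphere that defines $N^n$. It is in particular $H$-invariant, and the holonomy of $H$ in $N^n$ is $\rho_{[\nu]}$.

In $B_j$, the coefficient $\nu$ is the rescaled $\nu_0$, except inside the two Schottky disks of $w'_j$. Those disks occupy a fraction $O(R^{-2})=O(\delta)$ of $B_j$, and $\|\nu\|_\infty=O(\delta)$. By \eqref{eq:dipole} and \eqref{eq:phase},
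\[
\int_{B_j}(\nu-\delta\mu)\,dA=O(\delta^2)\area(B_j).
\]
Together with \eqref{eq:osc}, this gives $\int_F(\nu-\delta\mu)\varphi=O(\delta^2)$ whenever $\|\varphi\|=1$. By Lemma \ref{lem:linear},
\[
d_T([\nu],[\delta\mu])=O(\delta^2).
\]

\smallskip\noindent\emph{The effect on $w_0$.}
By ping-pong, the support of $\nu$ lies in the $\langle w_0\rangle$-orbit of the complement of the fixed disk chosen above. As $d_0\to0$, the image of this complement in the quotient torus of $w_0$ shrinks to the point $u=0$. The norm of $\nu$ stays below $1/2$, so the deformed torus converges to the original one. Thus for small $d_0$, the framed length of $w_0$ in $N^n$ is within $\sigma/2$ of $\Lambda$.

\smallskip\noindent\emph{Returning to finite volume.}
By separability there are finite covers $N_i\to M$ converging geometrically to $N$. For large $i$ they contain $K$ and distinct degree-one lifts $w_0,\dots,w_n$, and (1) holds.

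Apply Lemma \ref{lem:limit} to $w_1,\dots,w_n$ in turn. This is allowed, because at each step the curves not yet twisted are isotopic to geodesics with $|\Lambda|<\epsilon_0$. After $l$ steps the limit is $N^l$. So a subsequence of the twisted covers converges to $N^n$, and the holonomies of $K$ and $w_0$ converge with it. Since $Y\mapsto\rho_Y$ is open, a late term of the subsequence satisfies (2) and (3).
\end{proof}

\begin{theorem}[Steering]\label{thm:steer}
Let $M$ have finite volume, and let $w\subset M$ have framed length $\Lambda_0$ with $|\Lambda_0|<\epsilon_0/3$. Let $H<\pi_1M$ be a Schottky group, with a compact core $K\subset\HH/H$. Then every quasiconformal deformation of $H$ is a limit of holonomies of $K$ in manifolds obtained from $(M,w)$ by finitely many rounds. In each round, the twisted curves may be taken as far from $K$ as we wish.
\end{theorem}

\begin{proof}
Let $Y_*\in\Teich(X)$ represent the target. Take $R$ so large that the error in Proposition \ref{prop:round}(2) is at most $\delta/2$. As $\Lambda$ varies in its ball, $\delta$ stays between two constant multiples of $R^{-2}$.

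Suppose that the current holonomy is $\rho_Y$, with $d_T(Y,Y_*)>\tanh^{-1}\delta$. Apply Proposition \ref{prop:round} with $\mu$ the Teichm\"uller differential at $Y$ pointing to $Y_*$. The point $[\delta\mu]$ lies on the geodesic to $Y_*$, at distance $\tanh^{-1}\delta\ge\delta$ from $Y$. So the round reduces the distance to $Y_*$ by at least $\delta/2$.

The number of rounds is therefore bounded in advance by some $J=O(R^2d_T(X,Y_*))$. Taking $\sigma=1/(2J)$ keeps the framed length within $1/2$ of $\Lambda_0$ throughout. The process ends within $O(R^{-2})$ of $Y_*$. Now let $R\to\infty$.
\end{proof}

The covers are essential to this argument. Each one unwraps the curves twisted earlier, so that every round begins with the whole conformal boundary of $H$ at its disposal.

\section{Fibered examples}\label{sec:examples}

\subsection{Twisting in the veering triangulation}
Label arcs on the once-punctured torus by their slopes. One period of the veering triangulation of $M_k$ is swept out by the sections
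\[
T_j=\{\infty,\ j,\ j+1\},\qquad 0\le j\le k+1 .
\]
The edge $\infty$ lies in $k+2$ sections. The edges $1,\dots,k+1$ lie in at most three sections each, and all have the color opposite to that of $\infty$.

Let $j=\lfloor k/2\rfloor$, and let $\mathcal A$ be the annulus obtained by cutting $T_j$ along $\infty$. Its core $w$ is framed by the fiber. Let $\Delta_*$ be the tetrahedron between $T_j$ and $T_{j+1}$. The Dehn twist about $w$ takes the bottom annulus of $\Delta_*$ to its top annulus, preserving the triangulation and the colors.

The manifold $M_k\ssm w$ is the Whitehead link complement for every $k$, and $M_k$ is its $\pm1/k$ filling with respect to this longitude. By Thurston's Dehn surgery theorem, $w$ is isotopic to a geodesic for large $k$, and its framed length tends to $0$. Choose $k_0\ge6$ so that $|\Lambda|<\epsilon_0/3$ for all $k\ge k_0$.

Modify the sweep by repeating $T_j$ once in each period. Now $\mathcal A$ stays still during one step, and every edge lies in at most $k+3$ sections. This structure lifts to finite covers, and a degree-one lift of $w$ is the core of a lift of $\mathcal A$.

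Given such a lift, cut along it and insert a copy of $\Delta_*$, to be crossed during the idle step. This changes the monodromy by a Dehn twist about the lift of $w$. With the appropriate sign of $m$, it changes the manifold by twisting that curve.

The new triangulation is layered. It is also veering, since all the gluings preserve colors. The two interior edges of the annulus, which lay in three sections each, are replaced by three edges lying in two sections each. Every other edge lies in as many sections as before, and the other lifts of $\mathcal A$ are untouched.

In each round we twist only lifts of an untouched annulus, and we leave one of them untouched. By induction, together with Agol's converse quoted in Section \ref{sec:sweeps}, we obtain the following.

\begin{lemma}\label{lem:class}
Every manifold obtained from $(M_k,w)$ by finitely many rounds is the mapping torus of a fully-punctured pseudo-Anosov map whose veering triangulation is $(k+3)$-bounded. Each round changes the lifted triangulation only along the annuli of the twisted curves. \qed
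\end{lemma}

\subsection{Proofs of the flexibility theorems}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
Apply Theorem \ref{thm:steer} to $(M_k,w)$ and use Lemma \ref{lem:class}. At the start of any round, $K$ has compact image in the current manifold. So there is an $r$ such that any lift of the current annulus that meets $K$ has its core geodesic within $r$ of $K$. Keeping the twisted curves farther away than this leaves the triangulation of $K$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lengths}]
Apply Theorem \ref{thm:flex} to $H=\langle w\rangle$. Let $K$ contain the truncated tetrahedra between $T_0$ and $T_{k+1}$, lifted around the core of $\HH/H$. Any two loxodromic cyclic groups are quasiconformally conjugate, so we may choose $\rho(w)$ to have translation length $t$.

Let $M=M^{n}$ for large $n$, and let $\gamma$ be the image of $w$. It is the core of an annulus in a section, and hence a simple closed curve on the fiber $S$. Statement (3) holds by the choice of $\rho$, and (1) follows from Lemma \ref{lem:proj}.

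For (2), lift the annulus to a strip in the universal cover of $S$. An edge $e'$ of slope $k+1$ crosses $k-1$ consecutive $\gamma$-translates of an edge $e$ of slope $1$, and lies above them. Take a nonsingular vertical leaf $v$ through the rectangle of $e'$, and a nonsingular horizontal leaf $h$ through the rectangle of $e$. Then $v$ crosses $k-1$ translates of $h$.

If $h$ did not separate the endpoints of $\gamma$, its translates would cut off disjoint half-planes, and $v$ could cross at most two of them. So $h$ gives an essential arc in the annular cover, and by symmetry so does $v$. These arcs have $k-1$ essential intersections, so their distance is at least $k-1$. The projections of $\lambda^\pm$ have diameter at most $2$, and therefore $d_\gamma\ge k-5$.
\end{proof}

\section{Folding and length bounds}\label{sec:fold}

In this section $C$ denotes a universal constant, which may change from line to line.

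\subsection{The folding inequality}
Let $\rho\colon\pi_1S\to\PSL$ be discrete and faithful, with peripheral elements parabolic. Let $T$ be an ideal triangulation of $S$. The vertices of its lift $\widetilde T$ correspond to distinct parabolic fixed points in $\partial\HH$, and we straighten edges and triangles accordingly. Since cusps have embedded horoballs, any compact set meets only finitely many straightened edges.

Let $e$ be an edge of $T$, and lift it to the diagonal $ac$ of a quadrilateral $abcd$ in $\widetilde T$. Put
\[
P_0=|a-c||b-d|,\qquad P_1=|a-b||c-d|,\qquad P_2=|a-d||b-c|,
\]
and define the \emph{fold} along $e$ by
\[
\phi(e)=\log^+\frac{\max(P_1,P_2)}{P_0}.
\]
This is M\"obius invariant, and it vanishes when $\rho$ is Fuchsian. It is large when the two triangles at $e$ are folded together over a long distance.

\begin{theorem}[Folding]\label{thm:fold}
For all $S$, $\rho$ and $T$ as above,
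\[
\sum_{e\in T}\phi(e)\le C|\chi(S)| .
\]
\end{theorem}

\begin{proof}
Give the space of planes in $\HH$ its invariant measure. In terms of the center $x$ and radius $r$ of the boundary circle, this is $dA(x)\,dr/r^3$. Say that a plane \emph{splits} the quadrilateral $abcd$ if it separates $\{a,c\}$ from $\{b,d\}$. Let $\mathfrak m(e)$ be the measure of the set of such planes. We first check that
\begin{equation}\label{eq:measure}
\mathfrak m(e)\ge\tfrac\pi4\big(\phi(e)-\log8\big).
\end{equation}
Normalize so that $a=\infty$, $b=0$ and $d=1$. We may assume $\phi(e)>\log8$, and then $|c|\ge e^{\phi(e)}/2$. Circles with $2<r<|c|/2$ and $|x|<r/2$ split the quadrilateral. They have measure $\frac\pi4\log(|c|/4)$, which gives \eqref{eq:measure}.

Now fix a plane $P$ that misses the vertices of $\widetilde T$, and define a graph $\mathcal G_P$. Its vertices are the edges of $\widetilde T$ that cross $P$, each placed at its crossing point. A triangle of $\widetilde T$ that crosses $P$ has exactly two crossing sides, and we join them. So far we have a disjoint union of lines. For each split quadrilateral, labeled equivariantly, we add an \emph{extra} edge joining the sides $ab$ and $ad$.

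The diagonal $ac$ of a split quadrilateral separates $\widetilde S$ and is not a vertex of $\mathcal G_P$. The extra edge is the only edge of $\mathcal G_P$ that passes from one side of it to the other. Hence $\mathcal G_P$ is a forest, and every vertex has degree at least $2$.

For any finite set $V$ of vertices in a forest, $\sum_{v\in V}(\deg v-2)$ is at most the number of edges leaving $V$. Apply this to the vertices in the unit disk $B\subset P$ about a point $x$:
\begin{equation}\label{eq:forest}
\#\{\text{split quadrilaterals with }ab\cap P\in B\}\le\#\{\text{edges of }\mathcal G_P\text{ with exactly one end in }B\}.
\end{equation}

Both sides are $\pi_1S$-invariant functions of the pair $(P,x)$. Integrate them over the quotient of the space of pairs, and unfold. The left side gives $\area(B)\sum_e\mathfrak m(e)$.

On the right, each edge of $\mathcal G_P$ is a segment $P\cap\Theta$, where $\Theta$ is a triangle of $\widetilde T$ or one of the triangles $abd$. There are $5|\chi(S)|$ orbits of such triangles. For a given segment, the points $x$ for which it has exactly one end in $B$ have area at most $C$ times its length. By Crofton's formula, $\int\operatorname{length}(P\cap\Theta)\,dP$ is a universal multiple of $\area(\Theta)=\pi$.

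Thus $\sum_e\mathfrak m(e)\le C|\chi(S)|$. Since $T$ has $3|\chi(S)|$ edges, the theorem follows from \eqref{eq:measure}.
\end{proof}

\subsection{From folds to shapes}
Let $\tau$ be $D$-bounded, with sweep $(T_i)$ of period $p$. For a tetrahedron $\Delta$, define $P_0,P_1,P_2$ and $\phi(\Delta)$ using its bottom edge and bottom faces, and put $L_i=\log P_i$. The moduli of its shape parameters are ratios of the $P_i$, so
\[
s(\Delta)=\max_iL_i-\min_iL_i .
\]
By Theorem \ref{thm:fold}, the tetrahedra crossed in one step of the sweep have total fold at most $C|\chi(S)|$.

Let $\alpha=(\alpha_0,\alpha_1,\alpha_2)$ be the angle structure of Theorem \ref{thm:FG}, with all angles at least $\theta=\pi/(12D^2)$. Let $\alpha^0=(\pi,0,0)$ be the taut structure. Set
\[
I(\Delta)=\alpha_1(L_1-L_0)+\alpha_2(L_2-L_0).
\]
We have $\phi=\max_iL_i-L_0$, and so
\[
\theta(s-\phi)\le\sum_{i=1,2}\alpha_i(L_0-L_i)^+=\sum_{i=1,2}\alpha_i(L_i-L_0)^+-I\le\pi\phi-I .
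\]
Therefore
\begin{equation}\label{eq:key}
\theta\,s(\Delta)\le2\pi\phi(\Delta)-I(\Delta).
\end{equation}

Choose horoballs at the cusps so that each peripheral loop of the fiber has translation length $1$ on its horosphere. They have disjoint interiors by Shimizu's lemma. Let $\ell(e)\ge0$ be the length of the straightened edge $e$ between horoballs. Up to a constant depending only on $\Delta$, the number $2L_i$ is the sum of $\ell$ over the $i$th pair of opposite edges. Hence
\begin{equation}\label{eq:I}
2I(\Delta)=\sum_{e\subset\Delta}(\alpha-\alpha^0)(e,\Delta)\,\ell(e),\qquad\text{while}\qquad\sum_{\Delta\supset e}(\alpha-\alpha^0)(e,\Delta)=0
\end{equation}
for each edge $e$.

\subsection{Average bounds}

\begin{proof}[Proof of Theorem \ref{thm:average}]
By \eqref{eq:I}, the sum of $I(\Delta)$ over the tetrahedra of $M$ is zero. So \eqref{eq:key} gives
\[
\sum_\Delta s(\Delta)\le CD^2\sum_\Delta\phi(\Delta)\le CD^2p\,|\chi(S)| .
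\]
Each section has $3|\chi(S)|$ edges, and each of the $|\tau|$ edges of $M$ is counted at most $D$ times in a period. Hence $3p|\chi(S)|\le D|\tau|$, and (1) follows.

Let $\Sigma$ be the spine dual to $\tau$. We define a map $F\colon\Sigma\to M$, homotopic to the inclusion, by working equivariantly in $\HH$. Each ideal triangle has a center, at distance $\frac12\log3$ from its sides. So the centers of two faces of $\Delta$ are at most $s(\Delta)+\log3$ apart.

Send the vertex dual to $\Delta$ to the center of one of its faces. Send each dual edge to the broken geodesic through the center of the face it crosses. By (1), the image of the dual graph $\Sigma^{(1)}$ has length at most $CD^3|\tau|$. This proves (2).

Extend $F$ over each 2-cell by coning geodesically from a vertex. The boundary polygon has at most $4D$ sides, so thinness of triangles puts $F(\Sigma)$ within $C\log D$ of $F(\Sigma^{(1)})$.

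We claim that $F(\Sigma)$ meets every closed geodesic $\gamma$. Extend $F$ over $M\ssm\Sigma$ by geodesic rays into the cusps. This gives a proper degree-one map $M\to M$, with a proper lift $\widetilde F\colon\HH\to\HH$. Suppose that the axis of $\gamma$ misses $\widetilde F(\widetilde\Sigma)$. Then each component of $\HH\ssm\widetilde\Sigma$ maps with a degree that is constant along the axis. Finitely many of these degrees are nonzero, and they sum to $1$. So $\gamma$ preserves a finite nonempty set of components, and hence of parabolic fixed points. This is impossible, and the claim follows.

Now suppose that $\gamma$ has a Margulis tube of radius $r(\gamma)$. The connected graph $F(\Sigma^{(1)})$ comes within $C\log D$ of $\gamma$. It carries $\pi_1M$, so it also leaves the tube. Its length inside the tube is therefore at least
\[
r(\gamma)-C\log D\ge\tfrac12\log\big(1/\ell_M(\gamma)\big)-C\log D .
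\]
Distinct tubes are disjoint, so (3) follows from (2).
\end{proof}

\subsection{Pointwise bounds}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
We repeat the argument in $S\times\R$ with a weight. Write $\chi=|\chi(S)|$. Let $t(\Delta)$ be the step at which $\Delta$ is crossed, and put
\[
S_i=\sum_{|t(\Delta)-i|\le D}s(\Delta).
\]

We first bound edge lengths in terms of $S_i$. The shear $\sigma(e)$ of $T_i$ along an edge $e$ is a signed sum of terms $\log|z|$, one for each tetrahedron around $e$ above $T_i$. Hence $\sum_{e\in T_i}|\sigma(e)|\le6S_i$.

At a puncture, the corners of $T_i$ give at most $6\chi$ vectors on the horosphere whose sum is a unit vector. The lengths of consecutive vectors have ratio $e^{\pm\sigma(e)}$, and each edge occurs at most twice. So every corner has length at least $e^{-12S_i}/(6\chi)$. In any triangle, the two corners at the ends of an edge $e$ have lengths with product $e^{-\ell(e)}$. Thus
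\begin{equation}\label{eq:edge}
\ell(e)\le24S_i+2\log(6\chi)\qquad\text{for }e\in T_i .
\end{equation}

Fix $i_0$ and $0<\varepsilon<1/D$. Let $\psi(i)=e^{-\varepsilon|i-i_0|}$, and set
\[
W=\sum_\Delta\psi(t(\Delta))\,s(\Delta).
\]
This sum is finite by periodicity. Around an edge of $T_i$, the weights of the tetrahedra differ from $\psi(i)$ by at most $C\varepsilon D\psi(i)$. So \eqref{eq:I} and \eqref{eq:edge} give
\[
\Big|\sum_\Delta\psi(t(\Delta))I(\Delta)\Big|\le C\varepsilon D\sum_i\psi(i)\sum_{e\in T_i}\ell(e)\le C\varepsilon D^2\chi W+CD\chi\log(6\chi).
\]
Theorem \ref{thm:fold} gives $\sum_\Delta\psi(t(\Delta))\phi(\Delta)\le C\chi/\varepsilon$. By \eqref{eq:key},
\[
\theta W\le C\chi/\varepsilon+C\varepsilon D^2\chi W+CD\chi\log(6\chi).
\]
Take $\varepsilon=c/(D^4\chi)$ for a small universal $c$. The middle term is then at most $\theta W/2$, and we obtain $W\le CD^6\chi^2$. Since $i_0$ was arbitrary,
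\[
S_i\le CD^6\chi^2\qquad\text{for every }i .
\]
In particular this bounds $s(\Delta)$.

Finally, let $\gamma$ be a short geodesic. It meets $F(\Sigma)$, so it passes within $C(S_i+\log D)$ of the center of a triangle of some section $T_i$. Join the centers of adjacent triangles of $T_i$ by geodesics. This gives a connected graph of length at most $6S_i+3\chi\log3$. It carries the nonabelian group $\pi_1S$, so it leaves the Margulis tube of $\gamma$. Hence $r(\gamma)\le CD^6\chi^2$, which gives the bound on $\log(1/\ell_M(\gamma))$.
\end{proof}

\end{document}
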